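\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\tensor}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak m}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{state}{New Intersection Theorem}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Elementary proof of NIT]{An elementary proof of the New Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In mixed characteristic, the New Intersection Theorem (NIT) has been proved
with local Chern characters, with Adams operations on $K$-theory with
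supports, and with the big Cohen-Macaulay modules supplied by perfectoid
geometry.

Here these theories are replaced by one exact sequence of cyclically
invariant tensors. When the residue characteristic is positive, the
resulting proof needs only basic dimension theory and the Dold-Kan
correspondence. The remaining case follows by the usual reduction to
characteristic $p$.
\end{abstract}

\maketitle

\begin{state}
Over a commutative Noetherian local ring $A$, consider a complex
\begin{equation*}
\bF = (0 \to F_n \to \cdots \to F_1 \to F_0 \to 0)
\end{equation*}
of finitely generated free modules. If $\bF$ is not exact and each
$H_i(\bF)$ has finite length, then $\dim A \leq n$.
\end{state}

In characteristic $p$ the NIT goes back to Peskine-Szpiro \cite{PS}, and
Hochster's reduction \cite{H.CBMS} carries it to all rings containing a
field. Roberts \cite{R.NIT, R.NIT2} treated mixed characteristic in 1987. He
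reduced a putative counterexample modulo $p$ and showed that its Dutta
multiplicity, a normalized limit of Euler characteristics of Frobenius
twists, would be both positive and zero. Positivity came from dualizing
complexes and vanishing from local Chern characters. In 2007,
Piepmeyer-Walker \cite{PW} quoted the positivity and reproved the vanishing,
using the Adams operations of Gillet-Soul\'e \cite{GS}, the splitting
principle, and an eigenspace decomposition of $G$-theory. The NIT also
follows quickly from the existence of big Cohen-Macaulay modules (see
\cite{IMSW} or \cite[Appendix A]{KC}), which Andr\'e \cite{A} established in
mixed characteristic by perfectoid methods.

The proof below keeps Roberts' plan and carries out both halves by hand.
Positivity comes from a short induction with prime filtrations. For
vanishing, each Frobenius twist is resolved by four complexes with homology
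of finite length, which cancel in pairs. There is no $K$-theory, projective
geometry or duality, and the ring need not be complete or have perfect
residue field. The one tool beyond basic commutative and homological algebra
is the Dold-Kan correspondence, which already underlies the definition of
the operations in \cite{GS}. Rings containing $\bQ$ are handled, as in
\cite{PW}, by Hochster's reduction; that step is unchanged.

The closest precedent for the vanishing argument is due to
VandeBogert-Walker \cite[Lemma 2.16]{VW}. Working in characteristic two, they
apply the Dold-Kan correspondence to the description of the Frobenius twist
as the kernel of $S^2 \to \Lambda^2$. Other sources are credited in the
remarks.

\section{Frobenius twists, cyclic tensors, and simplicial modules}

Throughout, $(A,\m)$ is a Noetherian local ring and $\bF$ is a complex of
finite free $A$-modules, in degrees $0, \dots, n$, with homology of finite
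length. It is \emph{minimal} if its differentials have entries in $\m$. For
any bounded complex with homology of finite length, $\chi$ denotes the
alternating sum of those lengths.

Let $J$ be the ideal of all $x \in A$ such that multiplication by $x$ on
$\bF$ is null-homotopic. For a prime $P \neq \m$, the complex $\bF_P$ is
bounded, free and exact, hence contractible. Clearing denominators in a
contraction gives an element of $J$ outside $P$. Thus $J$ contains a power
of $\m$.

In this section $A/\m$ has characteristic $p > 0$. Put $B = A/pA$, and let
$q$ range over $p, p^2, p^3, \dots$. Write $(-)^{[q]}$ for extension of
scalars along the ring map $A \to B$, $a \mapsto a^q$. In terms of matrices,
the \emph{Frobenius twist} $\bF^{[q]}$ is obtained by raising every entry to
the $q$-th power and reducing modulo $p$. Doing the same to a homotopy shows
that $x^q$ is null-homotopic on $\bF^{[q]}$ for all $x \in J$. Modules over
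$B$ are always viewed as $A$-modules through the quotient map.

\begin{lem} \label{growth}
As $q \to \infty$, the following estimates hold.
\begin{enumerate}
\item[(i)] $\length H_i(\bF^{[q]} \tensor_B M) = O(q^{n-i})$ for every $i$
and every finitely generated $B$-module $M$.

\item[(ii)] If $\bF$ is minimal and $F_0 \neq 0$, then
$\length H_0(\bF^{[q]}) \geq c\, q^{\dim B}$ for some constant $c > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h_i(M)$ for the length in (i). It is zero for $i > n$, so let
$i \leq n$ and use descending induction on $i$. Since $\bF^{[q]}$ consists of
free $B$-modules, $h_i$ is subadditive on short exact sequences. By a prime
filtration we may therefore assume $M = A/P$, with $P$ a prime containing
$p$. If $P = \m$, then $h_i(M) \leq \rank F_i$, which suffices.

Otherwise fix $x \in J \setminus P$ and tensor $\bF^{[q]}$ with the exact
sequence
\begin{equation*}
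0 \to M \xrightarrow{x^q} M \to M/x^qM \to 0.
\end{equation*}
As $x^q$ acts by zero on homology, the connecting map
\begin{equation*}
H_{i+1}(\bF^{[q]} \tensor_B M/x^qM) \to H_i(\bF^{[q]} \tensor_B M)
\end{equation*}
is onto. The module $M/x^qM$ is filtered by $q$ copies of $M/xM$, so
\begin{equation*}
h_i(M) \leq h_{i+1}(M/x^qM) \leq q \, h_{i+1}(M/xM) = O(q^{n-i}).
\end{equation*}

In (ii), the differentials of $\bF^{[q]}$ have entries in $\m^qB$. Hence
$H_0(\bF^{[q]})$ maps onto $B/\m^qB$, whose length is eventually given by the
Hilbert-Samuel polynomial, of degree $\dim B$.
\end{proof}

\begin{rem}
These estimates are known; see \cite{R.NIT2}, \cite[\S 7.3]{R.Book} and
\cite{HH}. Raising the homological degree by means of null-homotopic
elements is also a familiar device, used for instance in the proof of
\cite[Theorem 2.4]{Ma}.
\end{rem}

Now fix $q$. For a finite free $A$-module $V$, let $\sigma$ be the cyclic
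shift of the factors of $V^{\tensor q}$, and set
\begin{equation*}
U(V) = \ker(\sigma - 1), \qquad W(V) = \ker(\sigma^p - 1).
\end{equation*}
These are functors of $V$, with a linear map $f$ acting by $f^{\tensor q}$.
Given a basis $v_1, \dots, v_r$ of $V$, call the tensors
$v_{i_1} \tensor \cdots \tensor v_{i_q}$ \emph{words}. They form a basis of
$V^{\tensor q}$ which $\sigma$ permutes. So $U(V)$ and $W(V)$ are free on the
sums of the orbits of words under $\sigma$ and $\sigma^p$, respectively. The
operator $\nu = 1 + \sigma + \cdots + \sigma^{p-1}$ maps $W(V)$ to $U(V)$,
because $(\sigma - 1)\nu = \sigma^p - 1$.

\begin{lem} \label{cyclic}
If $p$ is a nonzerodivisor on $A$, there is an exact sequence of
$A$-modules, natural in $V$,
\begin{equation} \label{sequence}
0 \to U(V) \to W(V) \xrightarrow{\sigma - 1} W(V) \xrightarrow{\ \nu\ } U(V)
\xrightarrow{\ \rho\ } V^{[q]} \to 0.
\end{equation}
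\end{lem}

\begin{proof}
The shift $\sigma$ permutes the basis of $W(V)$ in cycles of length $1$ or
$p$. Suppose it fixes the sum of the $\sigma^p$-orbit of a word $w$. Then
$\sigma^{1-pk}w = w$ for some $k$. Since $\sigma^q = 1$ and $1 - pk$ is prime
to $q$, this forces $\sigma w = w$. The fixed basis elements are therefore
exactly the $v_i^{\tensor q}$.

Decompose $W(V)$ and its submodule $U(V)$ according to these cycles. On the
summand belonging to a cycle of length $p$, the first four terms of
(\ref{sequence}) form the exact sequence
\begin{equation*}
0 \to A \xrightarrow{\text{diagonal}} A^{\oplus p}
\xrightarrow{\text{shift} - 1} A^{\oplus p} \xrightarrow{\text{sum}} A \to 0.
\end{equation*}
On the summand spanned by $v_i^{\tensor q}$ they form
\begin{equation*}
0 \to A \xrightarrow{\ 1\ } A \xrightarrow{\ 0\ } A \xrightarrow{\ p\ } A,
\end{equation*}
which is exact by the hypothesis on $p$ and has cokernel $B$. So
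(\ref{sequence}) is exact if we let $\rho$ be the $A$-linear map that sends
$v_i^{\tensor q}$ to $v_i \tensor 1$ and kills the other basis elements of
$U(V)$.

Only the naturality of $\rho$ remains. For each linear form
$\lambda \colon V \to A$ and each $u \in U(V)$ we have
\begin{equation} \label{forms}
\lambda^{[q]}(\rho(u)) = \lambda^{\tensor q}(u) \bmod p.
\end{equation}
Indeed, for $u = v_i^{\tensor q}$ both sides are the class of
$\lambda(v_i)^q$. Every other basis element has the form $u = \nu(b)$, and
then both sides vanish, since
$\lambda^{\tensor q}(\nu(b)) = p\,\lambda^{\tensor q}(b)$. Now let
$f \colon V \to V'$ and $\lambda \colon V' \to A$ be linear. Applying
(\ref{forms}) to $\lambda$ and to $\lambda f$ gives, in $B$,
\begin{equation*}
\lambda^{[q]}\big(\rho(f^{\tensor q}u)\big) = (\lambda f)^{\tensor q}(u)
= \lambda^{[q]}\big(f^{[q]}\rho(u)\big).
\end{equation*}
Letting $\lambda$ run through the coordinate functions of $V'$ shows that
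$\rho(f^{\tensor q}u) = f^{[q]}\rho(u)$.
\end{proof}

\begin{rem}
Lemma \ref{cyclic} computes the Tate cohomology of $\bZ/p$ acting on $W(V)$.
For $q = p$ this is the classical calculation behind the Steenrod
operations, and Kaledin \cite{K} builds Witt vectors from the Tate
cohomology of $\bZ/q$ acting on $V^{\tensor q}$. The link between cyclic
tensor powers and Adams operations is Atiyah's \cite{At}; it is developed
for complexes, with $p$ invertible, in \cite{BMTW}.
\end{rem}

The functors $U$ and $W$ are not additive, so we extend them to complexes
through simplicial modules, following Dold-Puppe \cite{DP}. The Dold-Kan
correspondence consists of a functor $\Gamma$ from non-negatively graded
complexes to simplicial modules and a functor $N$ in the other direction.
We use the following standard facts \cite[\S\S 8.3--8.4]{W}, in which
$[m] = \{0, \dots, m\}$.
\begin{enumerate}
\item[(D1)] $N$ is exact and $N\Gamma \iso \id$. The module $(NX)_m$ is the
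quotient of $X_m$ by the images of the degeneracies
$s_0, \dots, s_{m-1} \colon X_{m-1} \to X_m$.

\item[(D2)] $(\Gamma\bF)_m$ is a direct sum with one copy of $F_k$ for each
nondecreasing surjection $\eta \colon [m] \to [k]$. The degeneracy $s_j$
carries the summands of $(\Gamma\bF)_{m-1}$ bijectively, by identity maps,
to the summands with $\eta(j) = \eta(j+1)$.

\item[(D3)] $\Gamma$ commutes with extension of scalars.

\item[(D4)] $\Gamma$ turns chain homotopies into simplicial homotopies, and
$N$ does the reverse. Any functor applied degreewise, additive or not,
preserves simplicial homotopies.
\end{enumerate}
For a functor $T$ from finite free $A$-modules to $A$-modules, put
$\wt{T}(\bF) = N(T(\Gamma\bF))$, where $T$ is applied degreewise.

\section{Twists of liftable complexes have Euler characteristic zero}

\begin{thm} \label{vanishing}
Let $A$ be a Noetherian local ring whose residue characteristic $p > 0$ is a
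nonzerodivisor on $A$. Let $\bF$ be a complex of finite free $A$-modules, in
degrees $0, \dots, n$, with homology of finite length. Then
$\chi(\bF^{[q]}) = 0$ for all $q = p^e$ with $e \geq 1$.
\end{thm}

\begin{cor}
The New Intersection Theorem is true in every characteristic.
\end{cor}

\begin{proof}[Proof of Corollary]
Put $d = \dim A$. After splitting off summands $A \xrightarrow{1} A$ and
shifting, neither of which increases $n$, we may assume that $\bF$ is minimal
and $F_0 \neq 0$.

Suppose first that $A/\m$ has characteristic $p > 0$. Replace $A$ by $A/P$
and $\bF$ by $\bF/P\bF$, where $P$ is a prime with $\dim A/P = d$. The new
complex is minimal with the same ranks, and its homology has finite length
because $J$ kills it. So we may assume $A$ is a domain. Lemma \ref{growth}
gives
\begin{equation*}
c\, q^{\dim B} \leq \length H_0(\bF^{[q]}) = O(q^n),
\end{equation*}
whence $n \geq \dim B$. If $p = 0$ in $A$, then $B = A$ and we are done. If
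not, then $p$ is a nonzerodivisor and $\dim B = d - 1$, so it remains to
exclude $n = \dim B$. In that case Lemma \ref{growth} gives
\begin{equation*}
\chi(\bF^{[q]}) = \length H_0(\bF^{[q]}) + O(q^{n-1})
\geq c\,q^n + O(q^{n-1}).
\end{equation*}
This is positive for large $q$, contrary to Theorem \ref{vanishing}.

Now suppose that $A$ contains $\bQ$. Hochster's transfer theorem, a
consequence of Artin approximation, reads as follows (see \cite{H.CBMS} or
\cite[Theorem 8.4.1]{BH}).
\begin{quote}
If finitely many polynomials in $\bZ[X_1, \dots, X_d, Y_1, \dots, Y_s]$ have
a common zero $(x,y)$ in a Noetherian local ring containing a field, with
$x_1, \dots, x_d$ a system of parameters, then they have such a zero in a
Noetherian local ring of prime characteristic.
\end{quote}
Choose a system of parameters $x_1, \dots, x_d$ in $J$, and $t \geq 1$ with
$\m^t \subseteq (x_1, \dots, x_d)$. Writing $\partial$ for the differential
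of $\bF$, we have homotopies $g_j$ and elements $y_{aj}$ with
\begin{equation*}
\partial^2 = 0, \qquad \partial g_j + g_j \partial = x_j \id, \qquad
a^t = \textstyle\sum_j y_{aj}x_j \ \text{ for each entry $a$ of $\partial$}.
\end{equation*}
These are polynomial equations over $\bZ$ in the $x_j$, the $y_{aj}$, and the
entries of $\partial$ and the $g_j$. Transferring the solution gives a complex
with the same ranks over a $d$-dimensional local ring of prime
characteristic. Its homology has finite length by the second set of
equations, and it is minimal by the third. The case already proved gives
$n \geq d$.
\end{proof}

\begin{proof}[Proof of Theorem]
Apply (\ref{sequence}) in each degree of $\Gamma\bF$. By naturality the
result is an exact sequence of simplicial modules. By (D1) and (D3),
applying $N$ gives an exact sequence of complexes of finitely generated
$A$-modules
\begin{equation} \label{resolution}
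0 \to \wt{U}(\bF) \to \wt{W}(\bF) \to \wt{W}(\bF) \to \wt{U}(\bF) \to
\bF^{[q]} \to 0.
\end{equation}
Let $T$ be $U$ or $W$. We check that $\chi(\wt{T}(\bF))$ is defined.

For $x \in J$, the maps $x \id$ and $0$ on $\bF$ are homotopic. By (D4), so
are the maps they induce on $\wt{T}(\bF)$, namely $x^q \id$ and $0$. As $J$
contains a power of $\m$, each homology module of $\wt{T}(\bF)$ has finite
length.

Next we show that $\wt{T}(\bF)_m = 0$ for $m > qn$. Bases of the $F_k$ give
bases of all the terms of $\Gamma\bF$. A nondecreasing surjection
$\eta \colon [m] \to [k]$ with $k \leq n$ has $\eta(j) \neq \eta(j+1)$ for at
most $n$ values of $j$. So by (D2), each basis vector of $(\Gamma\bF)_m$ lies
in the image of all but at most $n$ of the $m$ degeneracies. Since $m > qn$,
the $q$ factors of any word lie in the image of a single $s_j$. Because $s_j$
maps basis vectors injectively to basis vectors, the orbit sum of that word
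is the image of an orbit sum under $T(s_j)$. Orbit sums span
$T((\Gamma\bF)_m)$, so $\wt{T}(\bF)_m = 0$ by (D1).

Finally, break (\ref{resolution}) into short exact sequences. Working from
the left, the intermediate complexes are also bounded with homology of
finite length. Additivity of $\chi$ therefore yields
\begin{equation*}
\chi(\bF^{[q]}) = \chi(\wt{U}(\bF)) - \chi(\wt{W}(\bF)) + \chi(\wt{W}(\bF))
- \chi(\wt{U}(\bF)) = 0. \qedhere
\end{equation*}
\end{proof}

\begin{rem}
The bound $qn$ is a case of \cite[Hilfssatz 4.23]{DP}, and the last line is
the classical argument that a finite module has Herbrand quotient one. The
statement of Theorem \ref{vanishing} can also be extracted from
\cite[Theorem 2]{PW}; the contribution here is its proof by means of
(\ref{resolution}).
\end{rem}

\end{document}
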